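# A short proof of the spectral mapping theorem for the quaternionic $H^\infty$-functional calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo and Gantner proved that $\sigma_{SX}(f(T))=f(\sigma_{SX}(T))$ in the $H^\infty$-calculus of an arbitrary quaternionic sectorial operator $T$. We give a short proof in full generality, which includes a short proof of Haase's underlying complex theorem. One divisibility lemma gives both inclusions and treats all spectral points, including $0$ and $\infty$, in the same way. We also give a short proof of Colombo and Gantner's formula for the fractional power of the gradient.

## 1. The theorem and earlier work

### Definitions

**Functions.** Put $\Sigma_\varphi=\{z\in\mathbb C\setminus\{0\}:|\arg z|<\varphi\}$ and fix $\omega\in[0,\pi)$. All functions below are meromorphic on some $\Sigma_\varphi$ with $\omega<\varphi<\pi$, and $\varphi$ may be decreased freely.

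A function $f$ has *polynomial limit* $c\in\mathbb C$ at $0$ if $f(z)-c=O(|z|^\delta)$ for some $\delta>0$ as $z\to0$ in $\Sigma_\varphi$. It has polynomial limit $\infty$ if $1/f$ has polynomial limit $0$. Limits at $\infty$ are defined through $f(1/z)$. We denote these limits by $f(0)$ and $f(\infty)$. Having a polynomial limit is preserved by $f\mapsto f-c$ and, if $f\not\equiv0$, by $f\mapsto1/f$.

Let $\mathcal E$ be the algebra of bounded holomorphic functions with finite polynomial limits at $0$ and $\infty$. Put
$$u(z)=(1+z)^{-1}.$$
Each $e\in\mathcal E$ is uniquely of the form $e=e_0+\beta u+\gamma$, with constants $\beta,\gamma$ and $e_0(0)=e_0(\infty)=0$.

**Complex operators.** Let $A$ be a closed operator on a complex Banach space $X$, and write $R(z)=(z-A)^{-1}$. Let $\mathcal B(X)$ denote the bounded, everywhere defined operators. The extended spectrum $\tilde\sigma(A)$ is $\sigma(A)$ if $A\in\mathcal B(X)$, and $\sigma(A)\cup\{\infty\}$ otherwise.

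The operator $A$ is *sectorial of angle* $\omega$ if, for every $\theta\in(\omega,\pi)$, $R(z)$ exists and satisfies $\|R(z)\|\le C_\theta/|z|$ outside $\Sigma_\theta\cup\{0\}$. For $e\in\mathcal E$ and $\omega<\theta<\varphi$ one then defines
$$e(A)=\frac1{2\pi i}\int_{\partial\Sigma_\theta}e_0(z)R(z)\,dz+\beta(1+A)^{-1}+\gamma. \tag{1}$$
A function $f$ is *regularisable* if there is $e\in\mathcal E$ such that $ef\in\mathcal E$ and $e(A)$ is injective. In that case $f(A)$ is the closed operator $e(A)^{-1}(ef)(A)$.

**Quaternionic operators.** Fix anticommuting imaginary units $i,j\in\mathbb H$ and identify $\mathbb C$ with $\mathbb R+i\mathbb R$. For $E\subset\mathbb C$ put
$$[E]=\{x+Iy:\ x+iy\in E,\ I\in\mathbb H,\ I^2=-1\},$$
and extend this notation by $[\infty]=\infty$.

Let $T$ be a closed right-linear operator on a two-sided quaternionic Banach space $V$. Its $S$-spectrum $\sigma_S(T)$ consists of those $s\in\mathbb H$ for which
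$$Q_s=T^2-2\operatorname{Re}(s)T+|s|^2$$
has no inverse in $\mathcal B(V)$. Adding $\infty$ when $T\notin\mathcal B(V)$ gives $\sigma_{SX}(T)$. The left $S$-resolvent is
$$S(s)=Q_s^{-1}\bar s-TQ_s^{-1}.$$
Here, and in products $S(s)c$, scalars act on $V$ by left multiplication.

The operator $T$ is *sectorial of angle* $\omega$ if, for every $\theta\in(\omega,\pi)$, $S(s)$ exists and satisfies $\|S(s)\|\le C_\theta/|s|$ outside $[\Sigma_\theta]\cup\{0\}$. In [1] the same bound is also imposed on the right $S$-resolvent, but we will not need it.

The *intrinsic* functions are those with $f(\bar z)=\overline{f(z)}$, extended to $[\Sigma_\varphi]$ by
$$f(x+Iy)=\operatorname{Re}f(x+iy)+I\operatorname{Im}f(x+iy).$$
Thus $f([E])=[f(E)]$. For intrinsic $e\in\mathcal E$ the constants $\beta,\gamma$ are real, and one defines
$$e(T)=\int_{\partial\Sigma_\theta}S(z)\,\frac{e_0(z)\,dz}{2\pi i}+\beta(1+T)^{-1}+\gamma. \tag{2}$$
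Regularisability and $f(T)=e(T)^{-1}(ef)(T)$ are defined as before, with $e$ intrinsic.

**Theorem 1** (Colombo–Gantner [1, §3.3]). *Let $T$ be sectorial of angle $\omega$. Let $f$ be an intrinsic regularisable meromorphic function with polynomial limits, finite or infinite, at the points of $\{0,\infty\}\cap\sigma_{SX}(T)$. Then*
$$\sigma_{SX}(f(T))=f(\sigma_{SX}(T)).$$

The operator need not be injective or have dense domain or range. The function may have poles on the spectrum.

### Earlier proofs

The complex theorem is due to Haase [2], [3, Theorem 2.7.8]. Oliva-Maza [4] weakened the conditions on the limits and treated essential spectra. The proof in [1] follows Haase's strategy and has four parts.

1. Nonzero finite spectral points are handled by changing the regulariser and proving a commutation lemma for unbounded inverses.
2. The point $\infty$, when isolated, is handled by restricting to the range of a Riesz projection. In [1] this takes several pages of computation with the $S$-resolvent equation.
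3. The point $0$ is reduced to $\infty$ by the composition rule.
4. The reverse inclusion uses four variants of the calculus and further rational regularisers.

Gantner [5] showed that the intrinsic $S$-calculus agrees with the complex calculus after restriction of scalars; see also [6, 10]. The shortest earlier route I know is to combine this observation with Haase's theorem. That removes the quaternionic computations but leaves the complex proof unchanged.

### What is new

The new contribution is the proof in Section 2, which replaces all four parts. We obtain the calculus of all functions that are finite on the extended spectrum as a single norm limit of Riesz–Dunford calculi (Lemma 3). We then show that $q(A)$ divides $p(A)$ exactly when $q$ divides $p$ (Lemma 4). The theorem is this statement for the pairs $(ef,e)$ and $(e,ef)$.

No spectral projection, composition rule, $S$-resolvent equation, or product rule for the unbounded calculus is used. We assume no result from [1]–[6], not even the multiplicativity of (1). Beyond Cauchy's theorem and basic functional analysis, we use two textbook facts:

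- For a bounded operator $C$, the Riesz–Dunford calculus $h\mapsto h(C)$ is a unital homomorphism, and $\sigma(h(C))=h(\sigma(C))$.
- In a commutative unital complex Banach algebra, every non-invertible element is annihilated by some character, and characters are continuous.

The approximants $A_\varepsilon$ below are standard [3, §2.1]. The use of characters to find the spectrum of a *bounded* function of an operator is classical; see [7, §16.5] and, for sectorial operators, [8, §9]. A character may annihilate the regulariser, so that method does not apply directly to $e(A)^{-1}(ef)(A)$. Lemma 4 overcomes this.

Section 3 proves the form of Gantner's observation that we need. Section 4 treats the application to fractional diffusion in [1].

## 2. The complex theorem

Let $A$ be sectorial of angle $\omega$ on $X$, and put
$$K=\tilde\sigma(A),\qquad Z=K\cap\{0,\infty\},\qquad U=(1+A)^{-1}.$$

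**Theorem 2.** *If $f$ is regularisable and has polynomial limits at the points of $Z$, then $\tilde\sigma(f(A))=f(K)$.*

We may assume $X\ne\{0\}$. For $a\in\mathbb C\setminus\{-1\}$ we have $U-u(a)=u(a)(a-A)U$. Also, $U$ is invertible if and only if $A\in\mathcal B(X)$. Hence
$$\sigma(U)=u(K). \tag{3}$$
In particular, $K$ is a nonempty compact subset of the Riemann sphere.

Let $\mathcal A$ be the algebra of functions that have polynomial limits at the points of $Z$ and are finite at every point of $K$. It contains $\mathcal E$.

For $0<\varepsilon<1$ put
$$m_\varepsilon(z)=\frac{z+\varepsilon}{1+\varepsilon z},\qquad A_\varepsilon=(A+\varepsilon)(1+\varepsilon A)^{-1}.$$
The bounded operator $A_\varepsilon$ is obtained by applying to $U$ the Möbius map that sends $u(z)$ to $m_\varepsilon(z)$. So (3) gives $\sigma(A_\varepsilon)=m_\varepsilon(K)$.

As $\varepsilon\to0$, $m_\varepsilon$ tends to the identity uniformly on the sphere. It maps $\Sigma_\theta\cup\{0,\infty\}$ into $\Sigma_\theta$ for every $\theta\in(0,\pi)$, because the arguments of $z+\varepsilon$ and $1+\varepsilon z$ both lie between $0$ and $\arg z$.

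**Lemma 3.** *For every $h\in\mathcal A$, the Riesz–Dunford operator $h(A_\varepsilon)$ is defined for small $\varepsilon$, and*
$$h(A):=\lim_{\varepsilon\to0}h(A_\varepsilon)$$
*exists in operator norm. It agrees with (1) on $\mathcal E$. Consequently $h\mapsto h(A)$ is a unital homomorphism $\mathcal A\to\mathcal B(X)$ extending (1).*

*Proof.* If $w=m_\varepsilon^{-1}(z)=(z-\varepsilon)/(1-\varepsilon z)$ lies in $\rho(A)$, then
$$(z-A_\varepsilon)^{-1}=\frac{R(w)+\varepsilon AR(w)}{1-\varepsilon z}.$$
Hence $(z-A_\varepsilon)^{-1}\to R(z)$ locally uniformly on $\rho(A)$. In particular, $u(A_\varepsilon)\to U$.

If $\arg z=\pm\theta$ with $\omega<\theta<\pi$, then $w\notin\Sigma_\theta\cup\{0,\infty\}$. So $wR(w)$ and $AR(w)=wR(w)-1$ are bounded by a constant $C$ independent of $z$ and $\varepsilon$. Estimating the denominators by their imaginary parts gives
$$\|(z-A_\varepsilon)^{-1}\|\le\frac{C}{|z-\varepsilon|}+\frac{C\varepsilon}{|1-\varepsilon z|}\le\frac{2C}{|z|\sin\theta}. \tag{4}$$

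Now take $h\in\mathcal A$ and $\theta\in(\omega,\varphi)$. After subtracting a function $\beta u+\gamma$, we may assume $h=0$ on $Z$. The poles of $h$ in $\overline{\Sigma_\theta}\setminus\{0\}$, together with $\{0,\infty\}\setminus Z$, form a compact subset of the sphere disjoint from $K$. Cover it by the interiors of finitely many closed discs of the sphere that miss $K$. Let $\Omega$ be $\Sigma_\theta$ with these discs removed.

For small $\varepsilon$ we have $\sigma(A_\varepsilon)=m_\varepsilon(K)\subset\Omega$. The set $\Omega$ reaches $0$ or $\infty$ only if $h$ decays polynomially there. Thus Cauchy's theorem gives
$$h(A_\varepsilon)=\frac1{2\pi i}\int_{\partial\Omega}h(z)(z-A_\varepsilon)^{-1}\,dz.$$
The boundary consists of pieces of the two rays and finitely many compact arcs in $\rho(A)$. By (4) and dominated convergence, the right side converges in norm to $\frac1{2\pi i}\int_{\partial\Omega}h(z)R(z)\,dz$.

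If $h\in\mathcal E$, we can arrange $h(0)=h(\infty)=0$ and take $\Omega=\Sigma_\theta$, which gives (1). Linearity and multiplicativity pass to the limit. ∎

**Lemma 4 (divisibility).** *Let $p,q\in\mathcal A$ with $q(A)$ injective, and suppose that $g=p/q$ has polynomial limits at the points of $Z$. Then*
$$g\in\mathcal A\iff p(A)=q(A)B\ \text{ for some }B\in\mathcal B(X).$$

*Proof.* If $g\in\mathcal A$, take $B=g(A)$. Conversely, let $p(A)=q(A)B$, and suppose that $g(a)=\infty$ for some $a\in K$.

Choose $c\in\mathbb C\setminus g(Z)$. The zeros of $g-c$ accumulate neither in the sector nor at a point of $Z$, so only finitely many lie in the compact set $K$. List them with multiplicity as $a_1,\dots,a_n$, and put
$$r=\prod_{k=1}^n\bigl(u-u(a_k)\bigr),\qquad h=\frac r{g-c}.$$
Then $r,h\in\mathcal A$ and $h(a)=0$. Moreover $r(a)\ne0$, since $u$ is injective. Apply Lemma 3 to the identity $qr=(p-cq)h$ and cancel $q(A)$ on the left:
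$$r(A)=(B-c)\,h(A). \tag{5}$$

The operators $B$ and $U$ commute, because $q(A)UB=Up(A)=p(A)U=q(A)BU$. Take a maximal commutative subalgebra of $\mathcal B(X)$ containing both. It is closed and unital, and it contains the inverse of each of its members that is invertible in $\mathcal B(X)$. Hence it contains $A_\varepsilon$, $k(A_\varepsilon)$ and $k(A)$ for all $k\in\mathcal A$ and small $\varepsilon$.

By (3), this algebra has a character $\chi$ with $\chi(U)=u(a)$, and therefore $\chi(A_\varepsilon)=m_\varepsilon(a)$. Applying $\chi$ under the Riesz–Dunford integral gives
$$\chi(k(A))=\lim_{\varepsilon\to0}\chi(k(A_\varepsilon))=\lim_{\varepsilon\to0}k(m_\varepsilon(a))=k(a)\qquad(k\in\mathcal A).$$
Now (5) yields $r(a)=(\chi(B)-c)h(a)=0$, a contradiction. So $g$ is finite on $K$, that is, $g\in\mathcal A$. ∎

*Proof of Theorem 2.* Let $e$ be a regulariser of $f$, and put $p=ef$. By definition, the graph of $f(A)$ is
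$$\{(x,y):p(A)x=e(A)y\}. \tag{6}$$
Thus $f(A)\in\mathcal B(X)$ if and only if $p(A)=e(A)B$ for some $B\in\mathcal B(X)$. By Lemma 4, this holds if and only if $f\in\mathcal A$, that is, $\infty\notin f(K)$.

Likewise, (6) shows that $f(A)$ has an inverse in $\mathcal B(X)$ if and only if
$$p(A)\text{ is injective}\quad\text{and}\quad e(A)=p(A)B\ \text{ for some }B\in\mathcal B(X). \tag{7}$$
By Lemma 4, (7) implies $1/f\in\mathcal A$, so $0\notin f(K)$. Conversely, if $0\notin f(K)$, then $1/f\in\mathcal A$, and $B=(1/f)(A)$ satisfies $e(A)=p(A)B=Bp(A)$. Since $e(A)$ is injective, (7) follows.

Hence $\tilde\sigma(f(A))$ and $f(K)$ agree at $\infty$ and at $0$. For any other $\lambda\in\mathbb C$, apply this to $f-\lambda$. It has the same regulariser, and $(f-\lambda)(A)=f(A)-\lambda$ by (6). ∎

## 3. The quaternionic theorem

Regard $V$ as a complex Banach space in which $z\in\mathbb C$ acts by $v\mapsto vz$. A closed right-linear operator $T$ is then a closed complex-linear operator, which we call $A$.

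**Lemma 5.** *We have $\sigma_{SX}(T)=[\tilde\sigma(A)]$. If $z\in\rho(A)$, then $\bar z\in\rho(A)$, and for every $c\in\mathbb C$,*
$$S(z)c+S(\bar z)\bar c=cR(z)+\bar cR(\bar z),\qquad \|R(z)\|\le\|S(z)\|+\|S(\bar z)\|. \tag{8}$$
*In $cR(z)$ the scalar acts through the complex structure of $V$.*

*Proof.* On $\mathcal D(T^2)$ we have
$$Q_z=(z-A)(\bar z-A)=(\bar z-A)(z-A).$$
So $Q_z$ is bijective if and only if both factors are, and the inverses are then bounded by the closed graph theorem. The bijection $v\mapsto vj$ intertwines the two factors, so one is bijective if and only if the other is. Since $Q_{x+Iy}=Q_{x+iy}$, the assertions about the spectrum follow.

Write $z=x+iy$ and $c=c_0+ic_1$, and put
$$M=(x-T)Q_z^{-1},\qquad N=-yQ_z^{-1},\qquad Lv=iv,\qquad Jv=vi.$$
Then $S(z)=M+NL$ and $R(z)=(\bar z-A)Q_z^{-1}=M+NJ$. Replacing $z$ by $\bar z$ changes only the sign of $N$. For both $Y=L$ and $Y=J$ we have $Y^2=-1$, so
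$$(M+NY)(c_0+c_1Y)+(M-NY)(c_0-c_1Y)=2c_0M-2c_1N.$$
This proves the identity in (8). Since $L$ and $J$ are surjective isometries, $\|M\|$ and $\|NJ\|=\|NL\|$ are each at most $\frac12(\|S(z)\|+\|S(\bar z)\|)$. This proves the inequality. ∎

*Proof of Theorem 1.* By Lemma 5, $A$ is sectorial of angle $\omega$. Let $e\in\mathcal E$ be intrinsic. Conjugation reverses the orientation of $\partial\Sigma_\theta$, so the weights $e_0(z)\,dz/(2\pi i)$ at conjugate points are conjugate. Pairing these points and using (8) shows that (1) and (2) define the same map, so $e(T)=e(A)$.

Applying this to a regulariser $e$ and to $ef$ gives $f(T)=f(A)$, including domains. Now apply Lemma 5 to $f(T)$ and to $T$, and use Theorem 2:
$$\sigma_{SX}(f(T))=[\tilde\sigma(f(A))]=[f(\tilde\sigma(A))]=f([\tilde\sigma(A)])=f(\sigma_{SX}(T)).\qquad∎$$

**Remark.** The polynomial rate was used only for integrability against $|dz|/|z|$ and for stability under algebraic operations. So the same proofs apply if, in the hypothesis on $f$ and the definition of $\mathcal A$, "polynomial limit $c$" is replaced by the following weaker condition: $f\to c$ in $\Sigma_\varphi$, and $|f(z)-c|/|z|$ is integrable near the point in question along each ray $\arg z=\pm\theta$, $\omega<\theta<\varphi$. Infinite limits are again defined through $1/f$. For complex results under conditions of this kind, see [2, 4].

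## 4. The fractional power of the gradient

Lemma 5 also shortens the application to diffusion in [1, §5]. The formula below is proved there by explicit matrix computations and a separate closability argument, and is then explained by the spectral theorem. Related formulas in the Clifford setting, including the Fourier symbols of the spectral projections, appear in [9, 10]. We reduce it to one scalar residue.

Let $\nabla=e_1\partial_1+e_2\partial_2+e_3\partial_3$ on $L^2(\mathbb R^3,\mathbb H)$ with domain $H^1$, where $e_1,e_2,e_3$ are the standard imaginary units. Let $\Gamma$ be the imaginary axis of $\mathbb C$, oriented downwards.

**Theorem 6.** *We have $\sigma_S(\nabla)=\mathbb R$. For $0<\alpha<1$ and $v\in H^1$, the integral*
$$f_\alpha(\nabla)v:=\int_\Gamma S(z)\,\frac{z^{\alpha-1}dz}{2\pi i}\,\nabla v$$
*converges absolutely in $L^2$, where $S$ is the left $S$-resolvent of $\nabla$. The operator $f_\alpha(\nabla)$ is closable, and*
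$$f_\alpha(\nabla)v=\tfrac12(-\Delta)^{\alpha/2}v+\tfrac12(-\Delta)^{(\alpha-1)/2}\nabla v. \tag{9}$$
*For $v\in H^2$ this equals $(-\Delta)^{\alpha/2-1}\bigl[\tfrac12(-\Delta)^{1/2}+\tfrac12\nabla\bigr]\nabla v$, the form stated in [1].*

*Proof.* Regard $\mathbb H$ as $\mathbb C^2$ through right multiplication, and use the Fourier transform
$$\hat v(\xi)=(2\pi)^{-3/2}\int v(x)e^{-ix\cdot\xi}\,dx.$$
It is unitary and commutes with left multiplication by constants. It turns $\nabla$ into multiplication by the complex-linear map
$$G(\xi)w=(\xi_1e_1+\xi_2e_2+\xi_3e_3)\,w\,i.$$
We have $|G(\xi)w|=|\xi||w|$ and $G(\xi)^2=|\xi|^2$. So $G(\xi)$ is a real multiple of a unitary involution. It is therefore Hermitian, with eigenvalues in $\{\pm|\xi|\}$. Since $G$ is linear in $\xi$, these eigenvalues fill $\mathbb R$ as $\xi$ varies. The multiplication operator with this continuous symbol thus has spectrum $\mathbb R$, and Lemma 5 gives $\sigma_S(\nabla)=\mathbb R$.

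For $t>0$, the symbols of $S(\pm it)$ and $R(\pm it)$ have norm at most
$$\frac{t+|\xi|}{t^2+|\xi|^2}\le\frac2{t+|\xi|}.$$
So the integrand at $z=\pm it$, with either $S$ or $R$, has norm at most $t^{\alpha-1}\min(\|v\|,\|\nabla v\|/t)$. This is integrable over $(0,\infty)$. Pairing conjugate points by (8) gives
$$f_\alpha(\nabla)v=\frac1{2\pi i}\int_\Gamma z^{\alpha-1}R(z)\nabla v\,dz.$$

By Fubini's theorem, the Fourier transform of this integral can be evaluated at almost every $\xi$ separately. On an eigenvector of $G(\xi)$ with eigenvalue $\lambda\ne0$, the integral acts as the scalar
$$\frac1{2\pi i}\int_\Gamma\frac{z^{\alpha-1}\lambda}{z-\lambda}\,dz=\max(\lambda,0)^\alpha=\tfrac12\bigl(|\lambda|^\alpha+|\lambda|^{\alpha-1}\lambda\bigr).$$
Here we closed the contour in the right half-plane, which is allowed because the integrand is $O(|z|^{\alpha-1})$ at $0$ and $O(|z|^{\alpha-2})$ at $\infty$. Hence $f_\alpha(\nabla)$ has symbol
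$$\tfrac12\bigl(|\xi|^\alpha+|\xi|^{\alpha-1}G(\xi)\bigr)=|\xi|^{\alpha-2}\,\tfrac12\bigl(|\xi|+G(\xi)\bigr)G(\xi).$$
This proves both formulas. Multiplication by this symbol on its maximal domain is a closed extension, so $f_\alpha(\nabla)$ is closable. ∎

For real-valued $v\in H^2$, the first term in (9) is real and the second is purely imaginary. Therefore
$$-2\operatorname{div}\operatorname{Vec}f_\alpha(\nabla)v=(-\Delta)^{(\alpha+1)/2}v.$$
This is the identity used in [1] to write the fractional heat equation in divergence form.
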